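\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=.8in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}

\title{A Birkhoff theorem for Shape Dynamics without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Shape Dynamics the configuration of the gravitational field is a conformal 3-geometry. The known Birkhoff-type results for this theory assume spherical symmetry, which makes that geometry conformally flat. Here I prove a converse that removes the symmetry assumption. A conformally flat vacuum solution of nonzero mass, whose asymptotically flat fall-off holds uniformly for all future time, is spherically symmetric near infinity, and is a maximal slicing of Schwarzschild there. It is the isotropic wormhole exactly when its momenta decay faster than $r^{-3}$. No condition is placed on the interior, or on the linear and angular momentum. There are two consequences. First, a complete solution of this kind is flat space, a two-ended bridge, or the antipodal quotient of a bridge. Second, Schwarzschild is the only stationary vacuum end of nonzero mass with an asymptotically flat, conformally flat maximal slice. This settles, for maximal slices, a question raised by Valiente Kroon.
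\end{abstract}

\section{Introduction}
\subsection{Shape Dynamics}

Shape Dynamics \cite{GGK} is a Hamiltonian theory of gravity whose gauge symmetries are spatial diffeomorphisms and spatial Weyl transformations. On an asymptotically flat manifold its equations are, in a suitable Weyl gauge, the ADM equations in maximal slicing \cite{GomesAF}. The lapse is allowed to vanish or change sign, so a solution need not define a non-degenerate space-time everywhere.

Gomes \cite{Gomes} gave a Birkhoff theorem for this theory. From spherical symmetry and asymptotic flatness he derived the isotropic wormhole
\be\label{wormhole}
ds^2=-\Big(\frac{1-m/2r}{1+m/2r}\Big)^2dt^2+\Big(1+\frac m{2r}\Big)^4(dr^2+r^2\kappa),
\ee
where $\kappa$ is the metric of the unit sphere. Mercati \cite{Mercati} then found the general spherically symmetric solution. It contains a free function of time, and corresponds to the known spherical maximal slicings of Schwarzschild \cite{Estabrook,BOM}. The extra solutions have momenta of order $r^{-3}$ in Cartesian components. They therefore obey the fall-off conditions of \cite{Gomes}, and uniqueness of \eqref{wormhole} needs a further decay condition.

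Both works assume that the metric, momenta, lapse and shift are all spherically symmetric. The hypothesis natural to Shape Dynamics is only that the conformal geometry be flat. This is much weaker: at a given instant it allows any number of black holes, with arbitrary spins and momenta. I will show that, when it persists in time with uniform fall-off, it forces spherical symmetry.

\subsection{Conformally flat slices in GR}

The closest earlier results concern stationary space-times. Garat and Price \cite{GP} excluded a class of axisymmetric conformally flat slices of Kerr. Valiente Kroon \cite{VK1} proved that a stationary space-time with a maximal, conformally flat, non-boosted slice has no angular momentum. In \cite{VK2} he found a quadrupolar obstruction for more general slices. On the evidence of the next order of the expansion, he suggested that only the Schwarzschild family has conformally flat slices. Duarte and Hilditch \cite{DH} excluded boosted slices.

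These results control finitely many multipoles. For maximal slices I control all of them, without axial symmetry, and then pass from the expansion to the exact solution. The main device is a $\mathbb Z_2$ grading of the expansion at infinity. Its odd part gives an obstruction that no mass multipole can cancel. The grading reflects the analytic structure at infinity found by Beig and Simon \cite{BS}, although I do not use their theorem.

Two auxiliary steps adapt known ideas. That the absence of radiation implies stationarity to all orders goes back to Papapetrou; see \cite{BST,AS}. Unique continuation for products of elliptic operators by Carleman estimates is treated in \cite{CK}. I prove the versions that I need in the appendices.

\section{Shape Dynamics on an asymptotically flat end}
\subsection{Equations of motion}

As in \cite{Gomes}, I use the gauge freedom to write a conformally flat solution with the Euclidean metric $\eta$, on an end $r=|x|\ge r_0$. The ADM metric is $g=\Omega^4\eta$, where $\Omega$ is the Lichnerowicz--York factor. Let $N$ be the lapse, $\xi$ the shift and $V=N\Omega$. The momenta are $\sigma^a{}_b=\Omega^6K^a{}_b$, where $K$ is the trace-free extrinsic curvature, with the sign convention $\partial_tg=2NK+\mathcal L_\xi g$.

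The symbols $\nabla$, $\Delta$ and $|\cdot|$ refer to $\eta$, and $n=x/r$. Products of one-forms are symmetrized, TF denotes the trace-free part, and $\LL\xi=(\mathcal L_\xi\eta)^{\rm TF}$. The constraints and the lapse fixing equation are
\be\label{elliptic}
\Delta\Omega=-\tfrac18\Omega^{-7}|\sigma|^2,\qquad \nabla\cdot\sigma=0,\qquad \Delta V=\tfrac78V\Omega^{-8}|\sigma|^2 .
\ee
The equations of motion are
\begin{gather}
\LL\xi=-2V\Omega^{-7}\sigma,\label{eomTF}\\
\partial_t\Omega^6=\nabla\cdot(\Omega^6\xi),\label{eomTr}\\
\partial_t\sigma=\mathcal L_\xi\sigma-B(\Omega,V),\qquad
B(\Omega,V)=\big(6\,d\Omega\,dV-\Omega\nabla\nabla V-V\nabla\nabla\Omega\big)^{\rm TF},\label{eomPi}
\end{gather}
where $\mathcal L_\xi$ treats $\sigma^a{}_b$ as a density. Equation \eqref{eomTF} and $\nabla\cdot\sigma=0$ give
\be\label{shift}
\nabla\cdot\LL\xi=\LL\xi\cdot\nabla\log(V\Omega^{-7}).
\ee

\subsection{Boundary conditions and expansions}

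I impose the fall-off rates of \cite{Gomes},
\be\label{falloff}
\Omega-1=O(r^{-1}),\qquad N-1=O(r^{-1}),\qquad \sigma=O(r^{-2}),\qquad \xi=O(1),
\ee
\emph{uniformly for $t\ge0$}. This includes all derivatives: each $\partial_a$ gains a factor $r^{-1}$, and each $\partial_t$ preserves the rate.

A \emph{term of order $k$} is a finite sum of expressions $r^{-k}(\log r)^ju(t,n)$, where $u$ is smooth and bounded with all its derivatives. I write $u_k$ for the term of order $k$ in a formal series $u$. The order of a series is that of its first nonzero term.

The fields have asymptotic expansions in such terms, and these may be differentiated. To see this, note that $\Omega$, $V$ and $\xi$ each solve an equation $Pu=f$, where $P=\Delta$ or $\nabla\cdot\LL$ is elliptic with constant coefficients. If $f$ has an expansion with remainder $O(r^{-k-5/2})$, then a bounded solution $u$ has one with remainder $O(r^{-k-1/2})$. This is the usual multipole expansion: cut off, solve for the explicit terms, convolve the remainder with the fundamental solution, expand the kernel, and apply Liouville's theorem. These operations are linear, so they are uniform in $t$ and commute with $\partial_t$. Our sources are $O(r^{-4})$, and a remainder $O(r^{-k-1/2})$ in the fields produces a remainder $O(r^{-k-7/2})$ in the sources. The claim follows by induction.

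In particular $\xi_0=v(t)$ is independent of $x$, and $\Omega_1=m/2r$. The mass $m$ is constant by \eqref{eomTr}.

Let $\Ric'$ be the linearized Ricci operator at $\eta$, so that $\Ric'(f\eta)=-\frac12(\nabla\nabla f+\eta\Delta f)$. I will often use two facts.
\begin{itemize}
\item A harmonic term of order $k\geq1$ is $r^{-k}Y$, with $Y$ a spherical harmonic of degree $k-1$.
\item On terms of positive order the maps $\LL$, $f\mapsto(\nabla\nabla f)^{\rm TF}$ and $f\mapsto\Ric'(f\eta)$ are injective, because conformal Killing fields are polynomials.
\end{itemize}
The \emph{degree $L$ part} of a tensor field is its component in the spin $L$ representation of the rotations. It splits into a \emph{polar} part, of parity $(-1)^L$ under $x\to-x$, and an \emph{axial} part of the opposite parity.

\section{Birkhoff's theorem without symmetry}

\begin{theo}[Conformal flatness implies spherical symmetry]\label{main}
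Let $(\Omega,\sigma,N,\xi)$ be a smooth solution of \eqref{elliptic}--\eqref{eomPi} on an end for $t\ge0$, satisfying \eqref{falloff}, with $m\ne0$. After a bounded time-dependent translation of the coordinates, all the fields are spherically symmetric for large $r$. There is a function $C(t)$ such that, with $R=r\Omega^2$ and $f=1-2m/R+C^2/R^4$,
\be\label{solution}
g=\frac{dR^2}{f}+R^2\kappa,\qquad \sigma=\frac{C}{r^3}(\eta-3\,n\otimes n),\qquad
N=\sqrt f\,\Big(1-\dot C\int_R^\infty\frac{d\tilde R}{\tilde R^2f^{3/2}}\Big).
\ee
The reconstructed line element is Schwarzschild with mass $m$. It takes the form \eqref{wormhole} if and only if $\sigma=o(r^{-3})$ for all $t$.
\end{theo}

The proof has six steps.
\begin{enumerate}
\item Each slice carries a formal lapse and shift for which its data are stationary.
\item The stationary equations exclude a boost, and are put in Ernst form.
\item The odd part of the equations shows that the leading term of the shift is radial.
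\item An induction on the multipoles gives spherical symmetry to all orders.
\item Unique continuation from infinity makes the symmetry exact.
\item The radial equations are integrated.
\end{enumerate}

\subsection*{Construction}

\paragraph{Step 1.}
Appendix \ref{appA} shows that, after a bounded translation, the expansion of the 4-metric has a formal Killing field $\partial_t+(\text{order}\ge1)$. Fix a slice and decompose this field into a lapse and a shift. Together with the expansions of $\Omega$ and $\sigma$ on that slice, they solve \eqref{elliptic}--\eqref{eomPi} with the time derivatives set to zero.

In steps 2--4 everything is a time-independent formal series, and $N$, $V$, $\xi$ denote this new lapse and shift. We still have $V_0=1$, and $\xi_0=v$ is a constant vector.

\paragraph{Step 2.}
The terms $\Omega_1$ and $V_1$ are harmonic, and $\sigma_2=-\frac12\LL\xi_1$. At order 3, equation \eqref{eomPi} reads $\LL(v\cdot\nabla\xi_1)=\LL\nabla(\Omega_1+V_1)$, so
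\be\label{boost}
v\cdot\nabla\xi_1=\nabla(\Omega_1+V_1).
\ee
Equation \eqref{eomTr} gives $\nabla\cdot\xi_1=-6v\cdot\nabla\Omega_1$. The divergence of \eqref{boost} is then $m(v\cdot\nabla)^2r^{-1}=0$, so $v=0$ and $V_1=-m/2r$. By \eqref{shift}, the divergence-free field $\xi_1$ is harmonic, and hence zero.

Write the stationary 4-metric as $-\lambda(dt+\omega)^2+\lambda^{-1}\gamma$. Then $\lambda=N^2-g(\xi,\xi)$, $\omega=-\lambda^{-1}g(\xi,\cdot)$, and
\be\label{gamma}
\gamma=W\eta+\lambda^2\omega^2,\qquad W=\lambda\Omega^4 .
\ee
Here $\lambda=1-2m/r+\dots$, while $W-1$ and $\omega$ have order at least 2. Let $\chi$ be the decaying twist potential, and set $F=(1-\lambda-i\chi)/(1+\lambda+i\chi)=m/r+\dots$. The stationary vacuum equations \cite{Ernst} are
\begin{gather}
\Ric(\gamma)=\frac{2\,dF\,d\bar F}{(1-|F|^2)^2},\label{Ric}\\
\Delta_\gamma F=-\frac{2\bar F\,\gamma^{-1}(dF,dF)}{1-|F|^2},\label{Ernst}\\
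\lambda^2*_\gamma d\omega=d\chi,\qquad \nabla\cdot\big((\lambda W)^{1/2}\omega\big)=0 .\label{omega}
\end{gather}
The last equation is \eqref{eomTr}, and expresses maximality.

Call a symmetric tensor $S$ \emph{trivial} if $\Ric'(S+f\eta)=0$ for some function $f$. This property passes to the polar and axial parts of each degree. Appendix \ref{appB} constructs obstructions $\E_L(S)$, for $L\ge2$, which vanish when the polar part of degree $L$ is trivial. It also evaluates all those used below.

\paragraph{Step 3.}
Suppose $\omega\neq0$, and let $w\ge2$ be its order. By \eqref{omega}, $\nabla\cdot\omega_w=0$ and $\nabla\times\omega_w=\nabla\chi_w$. For $u$ homogeneous of degree $-d$ one has $\nabla\times(x\times\nabla u)=x\Delta u+(d-1)\nabla u$. Therefore
\be\label{lead}
\omega_w=dh+x\times\nabla j,\qquad \chi_w=(w-1)j,
\ee
where $h$ and $j$ are harmonic, of degrees $w-2$ and $w-1$.

On Cartesian components of order $k$ define $(\iota u)(x)=(-1)^ku(-x)$. This involution respects products and commutes with $\partial_a$. I call a series \emph{even} or \emph{odd} according to its sign under $\iota$. \emph{Every harmonic term of positive order is odd.} In particular $1/r$ and $\omega_w$ are odd, so $\lambda^2\omega^2$ is even through order $2w$.

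I claim that $F$ is odd through order $2w+1$, that $\gamma$ is even through order $2w$, and that the odd part $S$ of $(\lambda^2\omega^2)_{2w+1}$ is trivial. Assume that $F$ is odd and $\gamma$ is even in orders below $k$, where $2\le k\le 2w+1$. Equations \eqref{Ric} and \eqref{Ernst} are invariant under $F\to-F$. Their components of order $k+2$ therefore give
$$\Delta F_k^{\rm even}=0,\qquad \Ric'(\gamma_k^{\rm odd})=0 .$$
The first implies $F_k^{\rm even}=0$. If $k\le2w$, then $\gamma_k^{\rm odd}=W_k^{\rm odd}\eta$, and the second implies that this vanishes. If $k=2w+1$, the second says that $S$ is trivial. This proves the claim.

To compute $S$ I need the even part $\omega^+$ of $\omega_{w+1}$. Since $\chi=-2\im F/|1+F|^2$, the even part of $\chi_{w+1}$ is $-2m\chi_w/r$. Also $(\lambda W)^{1/2}=1-m/r+\dots$. Thus \eqref{omega} gives
$$\nabla\times\omega^+=2m\big(r^{-1}\nabla\chi_w-\chi_w\nabla r^{-1}\big),\qquad \nabla\cdot\omega^+=m\,\omega_w\cdot\nabla r^{-1}.$$
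The curl identity above shows that these are solved by
$$\omega^+=d\Big(\frac{mh}{2r}\Big)+\frac{2(w-1)}{w}\,\frac mr\;x\times\nabla j .$$
The solution is unique, because the difference of two solutions would be even and harmonic. Hence
\be\label{S}
S=-\frac{4m}{r}\omega_w^2+2\,\omega_w\,\omega^+
=-\frac{4m}{w}\,\frac{(x\times\nabla j)^2}{r}+m\,Q(h,h)+(\text{terms bilinear in $h$ and $j$}),
\ee
where
\be\label{Q}
Q(h,h')=-\frac3r\,dh\,dh'-\frac{(h\,dh'+h'\,dh)\,dr}{2r^2}.
\ee

Only the first term of \eqref{S} has a part of degree $2w-2$. By the first row of Table \ref{tab}, its obstruction is nonzero unless $j=0$. So $j=0$ and $S=mQ(h,h)$. If $w\ge3$, the second row gives $h=0$, contradicting $\omega_w\ne0$. We conclude that
\be\label{dichotomy}
\omega_2=d(C/r),\qquad\text{and either $C\ne0$ or $\omega=0$.}
\ee

\paragraph{Step 4.}
Let $\hat u$ denote $u$ minus its average over rotations. The term $F_2$ is harmonic, and it is real by \eqref{dichotomy}. Since $m\ne0$, a translation removes it. Then $\hat F$ and $\hat\omega$ have order at least 3.

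Suppose that both have order at least $k\ge3$. I will show that both have order at least $k+1$. Spherically symmetric one-forms are closed, so $\chi$ and $\im F$ also have order at least $k$. By \eqref{gamma}, $\hat\gamma=\hat W\eta$ through order $k+1$. Equation \eqref{Ric} then shows, order by order, that $\hat W$ has order at least $k+1$. By \eqref{Ernst}, $\hat F_k$ and $\hat F_{k+1}$ are harmonic, of degrees $k-1$ and $k$.

At order $k+3$, equation \eqref{Ric} gives
\be\label{mM}
\Ric'(\hat W_{k+1}\eta)=4\,d(m/r)\,d\re\hat F_k .
\ee
The right side has no purely tangential components. So the trace-free Hessian of $\hat W_{k+1}$ on each sphere vanishes, and $\hat W_{k+1}$ has no part of degree $\ge2$. The radial-tangential components of \eqref{mM}, in degree $k-1\ge2$, now give $\re\hat F_k=0$. It follows that $\hat W_{k+1}=0$.

The next order of \eqref{Ric} is
\be\label{next}
\Ric'\big(\hat W_{k+2}\eta+2\,d(C/r)\,\hat\omega_k\big)=4\,d(m/r)\,d\re\hat F_{k+1}.
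\ee
As in \eqref{lead}, $\hat\omega_k=dh+x\times\nabla j$, with $h$ and $j$ harmonic of degrees $k-2$ and $k-1$. The degree $k$ part of \eqref{next} has the form \eqref{mM}, so $\re\hat F_{k+1}=0$.

If $\omega=0$, the induction step is complete. Otherwise $C\ne0$, and \eqref{next} says that $d(1/r)\,dh$ and $d(1/r)(x\times\nabla j)$ are trivial. The axial statement of Lemma \ref{obs} gives $j=0$, so $\im F_k=0$. If $k\ge4$, the fourth row of Table \ref{tab} gives $h=0$.

\emph{The dipole.} It remains to exclude $k=3$ with $h\ne0$. In flat space this term would displace the centre of the slice. Here it is obstructed by the mass, two orders later.

At this point $\re\hat F$ and $\hat\gamma$ have order at least 5, $\im F$ has order at least 4, and $\hat\gamma_5$ has degree 1. By \eqref{Ernst}, $\re\hat F_5$ has degree 4, and $\re\hat F_6$ contains only degrees 5 and 1. In orders 8 and 9, the right side of \eqref{Ric} therefore has no part of degree 2. Neither do the nonlinear terms on the left, whose only non-spherical factor is $\hat\gamma_5$. So the degree 2 parts of $(\lambda^2\omega^2)_6$ and $(\lambda^2\omega^2)_7$ are trivial.

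The coefficients in \eqref{omega} are spherically symmetric through order 4. Hence, through order 5, the axial part of $\omega$ has order at least 4 and degree at least 3. The polar part is closed, and equals
$$d\sum_l H_{(l)}\Big(1+\frac m{2r}+O(r^{-2})\Big),\qquad H_{(l)}=r^{-l-1}Y_{(l)},\qquad Y_{(0)}=C,\qquad H_{(1)}=h,$$
with $Y_{(l)}$ of degree $l$. Through order 7, a polar term of degree 2 in $\lambda^2\omega^2$ can come only from the pairs $(H_{(1)},H_{(1)})$ and $(H_{(0)},H_{(2)})$. Every other product either lacks degree 2 or has the wrong parity under $x\to-x$.

Let $y$ be the degree 2 part of $Y_{(1)}^2$. Using $\lambda^2=1-4m/r+\dots$ and Table \ref{tab}, orders 6 and 7 give
\begin{align*}
0&=\E_2\big(dH_{(1)}^2+2\,dH_{(0)}dH_{(2)}\big)=9y-6\,CY_{(2)},\\
0&=m\,\E_2\big(Q(H_{(1)},H_{(1)})+2\,Q(H_{(0)},H_{(2)})\big)=m\,(-42y+21\,CY_{(2)}).
\end{align*}
These require $CY_{(2)}=\frac32y$ and $CY_{(2)}=2y$. So $y=0$, and $h=0$.

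The induction is complete. The series $F$, $\omega$ and $W$ are spherically symmetric, and so are $\Omega$ and $\sigma$.

\paragraph{Step 5.}
I now return to the original solution, with its own lapse and shift. The centre found in step 4 is the point about which $\Omega_2$ has no dipole. It is therefore a bounded function of $t$ with bounded derivatives, and I move it to the origin. The expansions of $\Omega$ and $\sigma$ are then spherically symmetric at all times.

Let $\delta$ denote the Lie derivative along a rotation. As formal series, \eqref{eomTF}--\eqref{eomPi} give
$$\LL\delta\xi=-2\,\delta V\,\Omega^{-7}\sigma,\qquad\nabla\cdot(\Omega^6\delta\xi)=0,\qquad \mathcal L_{\delta\xi}\sigma=B(\Omega,\delta V).$$
The first equation gives $\delta\xi_1=0$, and then the second gives $\delta\xi_0=0$, because $m\neq0$. If $\delta V$ had finite order $k\ge1$, then $\delta\xi$ would have order at least $k+1$. The third equation would give $(\nabla\nabla\delta V_k)^{\rm TF}=0$, a contradiction. So both series vanish.

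Thus $U=(\delta\Omega,\delta V,\delta\xi)$ and its derivatives decay faster than any power of $r$. Eliminate $\sigma$ from \eqref{elliptic} by \eqref{eomTF}, and apply $\delta$ to \eqref{elliptic} and \eqref{shift}. This gives
$$(\Delta\delta\Omega,\ \Delta\delta V,\ \nabla\cdot\LL\delta\xi)=O(r^{-2})\nabla U+O(r^{-4})U,$$
with coefficient estimates that can be differentiated. Since $(\Delta-\frac14\nabla\,\mathrm{div})(\nabla\cdot\LL)=\Delta^2$, we obtain
\be\label{ineq}
|\Delta^2U|\le c\sum_{i\le3}r^{i-5}|\nabla^iU|,
\ee
with $c$ independent of $t$. By Appendix \ref{appC}, $U=0$ outside a fixed ball. The solution is exactly spherically symmetric there.

\paragraph{Step 6.}
The rest is the known radial calculation \cite{Estabrook,BOM,Mercati}. The momentum constraint gives $\sigma$ as in \eqref{solution}. With primes denoting derivatives in proper radial distance $\ell$, the data and the remaining equations \eqref{elliptic} are
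\be\label{ODE}
g=d\ell^2+R^2\kappa,\quad K=\frac C{R^3}(g-3\,d\ell^2),\quad
R''=\frac{1-R'^2}{2R}-\frac{3C^2}{2R^5},\quad (R^2N')'=\frac{6C^2}{R^4}N .
\ee
The equation for $R$ integrates to $R'^2=f$. One solution of the lapse equation is $R'$, so $N=\sqrt f\,(1+b\int_R^\infty\tilde R^{-2}f^{-3/2}d\tilde R)$ for some $b(t)$. Then $\Omega_1+V_1=b/r$, and \eqref{eomPi} at order 3 gives $b=-\dot C$.

The 4-metric is a spherically symmetric vacuum metric, and so it is Schwarzschild. Finally, $\sigma=o(r^{-3})$ for all $t$ means $C\equiv0$. In that case $\xi=0$, and \eqref{solution} is \eqref{wormhole}. $\square$

\subsection*{Stationary and complete solutions}

\begin{cor}\label{stat}
Let a stationary vacuum space-time contain a maximal slice with an end on which $g=\Omega^4\eta$ and $m\ne0$. Suppose that $\Omega$, $\sigma$, and the lapse and shift of the Killing field obey \eqref{falloff} on that slice. Then near infinity the space-time is Schwarzschild and the slice is spherically symmetric.
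\end{cor}
Indeed, dragging the slice along the Killing field gives a time-independent solution, and Theorem \ref{main} applies. $\square$

\medskip
For $m>0$ and $16C^2<27m^4$, the solution $R(\ell)$ of \eqref{ODE} is defined for all $\ell$ and is symmetric about a minimum. I call the resulting data on $\mathbb R\times S^2$ a \emph{bridge}.

\begin{cor}\label{global}
Let $\Sigma$ be a connected 3-manifold without boundary, consisting of a compact set and finitely many ends. Consider a smooth vacuum solution on $\Sigma$ for $t\ge0$ with vanishing Cotton tensor. The lapse may change sign. Suppose that each end has a chart, possibly time-dependent, in which $g=\Omega^4\eta$ and \eqref{falloff} holds with $N$ replaced by $N/N_\infty$, for a constant $N_\infty\ne0$ depending on the end. Then at each time $(\Sigma,g,K)$ is one of the following:
\begin{enumerate}
\item Euclidean space with $K=0$;
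\item a bridge;
\item the quotient of a bridge by $(\ell,n)\mapsto(-\ell,-n)$, where $\ell=0$ is the throat.
\end{enumerate}
\end{cor}

To prove this, fix $t$. The scalar curvature is $|K|_g^2\ge0$. By the positive mass theorem \cite{SY}, either the first case holds or every end has $m>0$. In the latter case Theorem \ref{main} applies to each end, after rescaling $t$ and, if $N_\infty<0$, reversing the signs of $N$ and $K$.

Choose an end, and let $M$ be the maximal extension of its radial solution \eqref{ODE}. Prolonging the radial geodesics defines a map $\Phi:M\to\Sigma$. I claim that $\Phi$ pulls back $(g,K,N)$ to the fields of $M$ everywhere.

Local conformally flat charts can be chosen smoothly in $t$. Where $N\neq0$, the equations for $(\Omega,V,\xi)$ in such a chart form an analytic elliptic system, so the fields are analytic \cite{Morrey}. The claim therefore holds up to the first sphere on which $N=0$, if there is one. On that sphere $N'\neq0$.

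Since $\Delta_gN=|K|_g^2N$, the maximum principle shows that every component of $\{N\ne0\}$ contains the far part of an end. Continuing from such an end in the same way, we see that the component on the other side of the sphere also has the form \eqref{ODE} up to its boundary. By smoothness, $R$, $R'$, $C$ and $N'$ match on the sphere. Uniqueness for \eqref{ODE} then carries the claim across. The lapse equation allows at most one zero, so analyticity proves the claim on the rest of $M$.

If $16C^2>27m^4$, the curvature of $M$ diverges at finite distance, which is impossible in the complete manifold $\Sigma$. Otherwise $M$ is complete, and $\Phi$ is a covering. If $16C^2=27m^4$, then $\Sigma$ would have a cylindrical end. So $M$ is a bridge, and the deck group acts freely as a subgroup of $O(3)\times\mathbb Z_2$. It meets $O(3)$ trivially, because $\Phi$ is injective on the chosen end. A nontrivial element is then an involution that reverses $\ell$ and has no fixed point on the throat. The only one is $(\ell,n)\mapsto(-\ell,-n)$. $\square$

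\section{Conclusions}

Under uniform fall-off, the spherical symmetry assumed in \cite{Gomes,Mercati} follows from the flatness of the conformal geometry. Theorem \ref{main} concerns a single end, so it holds whatever matter or topology lies inside. Corollary \ref{global} excludes conformally flat solutions with three or more ends, and hence multi-black-hole solutions of Brill--Lindquist type. Corollary \ref{stat} strengthens the conclusion of \cite{VK1} from vanishing angular momentum to the full Schwarzschild geometry.

Equations \eqref{elliptic} and \eqref{eomTF} are those of the Isenberg--Wilson--Mathews approximation \cite{Isenberg}. Under the hypotheses of the theorem, that approximation is therefore exact only when the far field is Schwarzschild.

The hypothesis $m\ne0$ cannot be dropped. In Minkowski space take the slices $T=t+h(|X-z(t)|)$, where $h'(\rho)=-C/\sqrt{\rho^4+C^2}$ with $C\neq0$, and $z(t)$ is smooth and periodic. Each slice is maximal and spherically symmetric about $z(t)$, and \eqref{falloff} holds. The lapse, however, has a dipole proportional to $C\dot z$.

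Two limitations remain. The first is the uniformity of \eqref{falloff} for $t\geq0$, which the spherically symmetric results do not need. I have not shown that conformal flatness on a short time interval is enough. The second is that maximality is used through \eqref{omega}. It is built into Shape Dynamics, but it means that I make no claim about the non-maximal slices also considered in \cite{VK2}.

\appendix

\section{Stationarity to all orders}\label{appA}

In this appendix ``constant'' means independent of $t$. A bounded function on $t\geq0$ with constant derivative is constant.

First I treat $\xi_0=v(t)$. Equation \eqref{eomPi} at order 2 shows that $\sigma_2$ is constant, so $\xi_1$ is constant by \eqref{eomTF}. Equation \eqref{eomTr} at order 2 reads
$$3m\,v\cdot n/r^2=\nabla\cdot\xi_1-6\,\partial_t\Omega_2 .$$
As $m\ne0$, we get $v=\text{constant}+\dot z$, with $z$ bounded with all its derivatives. The translation $x\to x+z$ makes $v$ constant.

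Next I use formal coordinate changes, which need not preserve maximality or conformal flatness. The vacuum evolution equations are
\begin{gather}
\partial_tg=2NK+\mathcal L_\xi g,\label{A1}\\
\partial_tK_{ab}=\mathcal L_\xi K_{ab}+D_aD_bN-N\big(R_{ab}+(\mathrm{tr}K)K_{ab}-2K_{ac}K^c{}_b\big),\label{A2}
\end{gather}
where $D$ is the connection of $g$. Suppose that $K$ has order at least 2, and that $N$, $\xi$, $g$ are constant in orders below $k$. This holds for $k=1$.

At order $i\le k+1$, the right side of \eqref{A2} involves $N,\xi,g$ in orders below $k$, and $K$ in orders below $i$. By induction on $i$, $K$ is constant through order $k+1$. Equation \eqref{A1} at order $k$ then shows that $g_k$ is constant.

At order $k+2$, equation \eqref{A2} gives $\partial_a\partial_bN_k=\partial_tK_{k+2,ab}+\text{constant}$. Contracting with $x^ax^b$ turns the left side into $r\partial_r(r\partial_r-1)N_k$. This operator is invertible on terms of order $k\ge1$. Thus $N_k=\text{constant}+\partial_t\tau$, for a term $\tau$ of order $k$.

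Replace $t$ by $t+\tau$. This subtracts $\partial_t\tau$ from $N_k$, which becomes constant. It does not change $N$ or $\xi$ below order $k$, $g$ through order $k$, or $K$ through order $k+1$.

At order $k+1$, equation \eqref{A1} now gives
$$P:=\mathcal L_{\xi_k}\eta=\partial_tg_{k+1}+\text{constant}.$$
The field $\xi_k$ is recovered linearly from $P$ by
$$x^ax^bP_{ab}=2(r\partial_r-1)(x\cdot\xi_k),\qquad x^aP_{ab}=(r\partial_r-1)\xi_{k,b}+\partial_b(x\cdot\xi_k).$$
So $\xi_k=\text{constant}+\partial_t\zeta$, with $\zeta$ of order $k$. Replacing $x$ by $x+\zeta$ makes $\xi_k$ constant, and leaves $N$ and $g$ unchanged through order $k$. The order of $K$ remains at least 2. This completes the induction step.

The successive changes have increasing order, so they compose to a formal coordinate change in which the metric is constant. The new time translation is the Killing field used in step 1.

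\section{The obstruction to conformal flatness}\label{appB}

Put $s=\log r$. A symmetric tensor of order $q\ge2$ without logarithms has the form
$$S=r^{2-q}\big(S_{ss}\,ds^2+2\mu\,ds+\nu\big),$$
where $S_{ss}$, $\mu$ and $\nu$ are a function, a one-form and a symmetric tensor on $(S^2,\kappa)$. For $L\ge2$, write the polar parts of degree $L$ of $S_{ss}-\frac12\mathrm{tr}\,\nu$, $\mu$ and $\nu^{\rm TF}$ as $a$, $db$ and $(\mathrm{Hess}_\kappa c)^{\rm TF}$. Here $a,b,c$ are spherical harmonics of degree $L$. Define
\be\label{Edef}
\E_L(S)=a+2q\,b+\big(q^2-\tfrac12L(L+1)\big)c .
\ee

\begin{lem}\label{obs}
If $S$ is trivial, then $\E_L(S)=0$. If also $\nu=0$, then $\mu$ has no axial part of degree $L\geq2$.
\end{lem}

In three dimensions $\Ric'$ determines the linearized Riemann tensor, and $\mathbb R^3\setminus\{0\}$ is simply connected. So triviality gives $S^{\rm TF}=\LL X$ for some vector field $X$. Then $(r\partial_r+q-1)X$ is conformal Killing, and $r\partial_r+q-1$ is invertible on conformal Killing fields. We may therefore take $X$ homogeneous: $X=r^{-q}(p\,\partial_s+Z)$, with $p$ and $Z$ defined on $S^2$. Computing with the conformal metric $ds^2+\kappa$ gives
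$$S_{ss}-\tfrac12\mathrm{tr}\,\nu=-2qp-\mathrm{div}Z,\qquad \mu=dp-qZ,\qquad \nu^{\rm TF}=(\mathcal L_Z\kappa)^{\rm TF}.$$
For polar $Z=dz$ of degree $L$, this says $a=-2qp+L(L+1)z$, $b=p-qz$ and $c=2z$. Hence $\E_L=0$. If $\nu=0$, then $Z$ is conformal Killing on $S^2$ and has degree 1, which proves the second claim. $\square$

\medskip
To evaluate $\E_L$, let $u=e\cdot n$, with $e$ a complex null vector. Then $u^L$ is a harmonic of degree $L$, $|du|_\kappa^2=-u^2$, and $(\mathrm{Hess}_\kappa u^L)^{\rm TF}=L(L-1)u^{L-2}(du^2)^{\rm TF}$. Suppose that, up to a multiple of $\eta$,
$$S=r^{2-q}u^{L-2}\big(\alpha_1u^2ds^2+\alpha_2\,u\,ds\,du+\alpha_3\,du^2\big).$$
Then $a=(\alpha_1+\frac12\alpha_3)u^L$, $b=\alpha_2u^L/2L$ and $c=\alpha_3u^L/L(L-1)$. So
\be\label{Enull}
\E_L(S)=\Big(\alpha_1+\frac{q}{L}\,\alpha_2+\frac{q^2-L}{L(L-1)}\,\alpha_3\Big)u^L .
\ee

Now let $H=r^{-l-1}Y$, with $Y$ of degree $l$, and let $[Y^2]$ be the degree $2l$ part of $Y^2$. If $Y\ne0$ then $[Y^2]\ne0$, because the irreducible polynomial $|x|^2$ does not divide a nonzero harmonic polynomial. By Schur's lemma, an equivariant quadratic map from degree $l$ to degree $2l$ is a multiple of $[Y^2]$. Likewise, an equivariant linear map from degree $l$ to itself is a multiple of $Y$.

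The multiples are found by taking $Y=u^l$, for which
$$dH=r^{-l-1}u^{l-1}\big(l\,du-(l+1)u\,ds\big),\qquad (x\times\nabla H)^2=l^2r^{-2l}u^{2l-2}(-u^2\kappa-du^2).$$
Modulo $\eta$ we may replace $-\kappa$ by $ds^2$. Substituting in \eqref{Q} and \eqref{Enull} gives Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{llllll}
\hline
$S$ & $l$ & $L$ & $q$ & $(\alpha_1,\alpha_2,\alpha_3)$ & $\E_L(S)$\\
\hline
$r^{-1}(x\times\nabla H)^2$ & $\ge1$ & $2l$ & $2l+3$ & $(l^2,\ 0,\ -l^2)$ & $-\frac{3l(4l+3)}{2(2l-1)}[Y^2]$\\
$Q(H,H)$ & $\ge1$ & $2l$ & $2l+5$ & $(-(l+1)(3l+2),\ l(6l+5),\ -3l^2)$ & $-\frac{21(3l+1)}{2(2l-1)}[Y^2]$\\
$dH^2$ & $1$ & $2$ & $6$ & $(4,\ -4,\ 1)$ & $9\,[Y^2]$\\
$d(1/r)\,dH$ & $\ge2$ & $l$ & $l+4$ & $(l+1,\ -l,\ 0)$ & $-3\,Y$\\
$Q(1/r,H)$ & $2$ & $2$ & $7$ & $(-7,\ 5,\ 0)$ & $\frac{21}2\,Y$\\
\hline
\end{tabular}
\caption{The obstructions used in steps 3 and 4.}\label{tab}
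\end{table}

\section{Unique continuation from infinity}\label{appC}

Let $U$ satisfy \eqref{ineq} and decay, with its derivatives, faster than any power of $r$. I show that $U$ vanishes for large $r$. Norms are in $L^2(ds\,dn)$, and the constants in $\lesssim$ are independent of $l$ and $\tau$. On harmonics of degree $l$,
$$r^4\Delta^2=(\partial_s-l-2)(\partial_s-l)(\partial_s+l-1)(\partial_s+l+1).$$
For $\tau\ge8$ put $\varphi_0=\tau(s+e^{-s/2})$. Let $\varphi$ be $\varphi_0$, $\varphi_0-s/4$ or $\varphi_0-s/2$. On $s\geq0$ we have $\tau/4\le\varphi'\le\tau$ and $\varphi''=\tau e^{-s/2}/4$. For real $\beta$ and rapidly decaying $u$ supported in $s>0$, integration by parts gives
$$\|e^\varphi(\partial_s+\beta)u\|^2=\|\partial_s(e^\varphi u)\|^2+\int\big((\beta-\varphi')^2+\varphi''\big)e^{2\varphi}|u|^2 .$$

For $\beta=-l$ or $-l-2$, this implies
\be\label{C1}
\|e^\varphi\partial_su\|+(\tau+l)\|e^\varphi u\|\lesssim\|e^\varphi(\partial_s+\beta)u\| .
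\ee
For $\beta=l\pm1$ we have $(\beta-\varphi')^2+\varphi''\gtrsim(\tau+l)e^{-s/2}$. To see this, use the first summand if $l\ge2\tau+2$, and the second otherwise. Applying this bound twice, and writing $\partial_su=(\partial_s+l+1)u-(l+1)u$, gives
\be\label{C2}
\|e^{\varphi_0-s/2}\partial_su\|+(\tau+l)\|e^{\varphi_0-s/2}u\|\lesssim\|e^{\varphi_0}(\partial_s+l-1)(\partial_s+l+1)u\| .
\ee
The four factors commute with each other and with $\partial_s$. Use \eqref{C2} once and \eqref{C1} twice, and sum over harmonics. The result is
$$\sum_{i\le3}\|e^{\varphi_0-s/2}r^i\nabla^iu\|\lesssim\|e^{\varphi_0}r^4\Delta^2u\| .$$

Apply this to the components of $\theta U$, where the cut-off $\theta$ vanishes for $r\le r_1$ and equals 1 for $r\ge2r_1$. By \eqref{ineq}, the part of the right side with $r\ge2r_1$ is at most a constant times $r_1^{-1/2}$ times the left side. It can be absorbed once $r_1$ is large in terms of $c$. What remains is
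$$\|e^{\varphi_0-s/2}U\|_{r\ge3r_1}\le c'\,e^{\varphi_0(\log2r_1)},$$
with $c'$ independent of $\tau$. Since $\varphi_0'\ge\tau/2$, letting $\tau\to\infty$ gives $U=0$ for $r\ge3r_1$. $\square$

\end{document}
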